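\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newenvironment{problem}[1]{\par\medskip\noindent\textsc{#1}:\ }{\par\medskip}

\newcommand{\oi}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pclass}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\sharpP}{\#\mathrm{P}}

\begin{document}

\title{An order ideal approach to the complexity of face numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kruskal--Katona theorem tells which sequences count the faces of a simplicial complex, and Macaulay's theorem does the same for order ideals of monomials. It is a long-standing problem to find such a theorem for \emph{flag} complexes, that is, for the clique counts of graphs. The same has been asked for \emph{pure} complexes and for pure order ideals. We answer all three questions in the negative, under standard complexity assumptions. Each of the three recognition problems is NP-hard, and none of them lies in the polynomial hierarchy unless the hierarchy collapses. The second statement also excludes characterizations that use auxiliary parameters or exponentially many inequalities.

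The proofs rest on a saturation argument: suitable sizes in a few degrees force an order ideal to be built on a complete graph, and the remaining sizes then spell out weights on the edges of that graph.
\end{abstract}
\maketitle

\section{Introduction}

An order ideal is a finite set of monomials closed under division. Order ideals are the monomial bases of zero-dimensional algebras, and the squarefree ones are the simplicial complexes. The most basic invariant of an order ideal is its number of elements in each degree. The possible values of this invariant were determined by Macaulay \cite{Mac} in general, and by Kruskal \cite{Kru} and Katona \cite{Kat} in the squarefree case. Both theorems consist of explicit inequalities between consecutive entries, which can be checked in polynomial time. For three natural subclasses no comparable result has been found.

\subsection{Flag complexes}

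A flag complex is the complex of cliques of a graph. The characterization of its face numbers is a well-known open problem (see \cite{Sta96,Fro}). Equivalently, one asks which polynomials are clique polynomials, or independence polynomials, of graphs.

Much partial information is available. Frohmader \cite{Fro} proved the conjecture of Eckhoff and Kalai that these numbers obey the Frankl--F\"uredi--Kalai inequalities \cite{FFK}. The least number of cliques of a given size at a given edge density was found asymptotically by Razborov \cite{Raz} for triangles and by Reiher \cite{Rei} in general. For chordal graphs there is a complete answer \cite{HHMTZ}. In the opposite direction, Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} showed that the entries can occur in any order of magnitude relative to each other. Hatami and Norine \cite{HN} proved that linear inequalities between homomorphism densities are undecidable, but their result needs patterns other than cliques.

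\subsection{Pure complexes and pure order ideals}

An order ideal is pure if all its maximal elements have the same degree. The resulting sequences are the \emph{pure $O$-sequences}, introduced by Stanley \cite{Sta77} in connection with matroids. They are the Hilbert functions of Artinian monomial level algebras, and are the subject of the memoir \cite{BMMNZ}. Necessary conditions were given by Hibi \cite{Hib} and Hausel \cite{Hau}. Maximal degree three is treated in \cite{CKK}, and Pastine and Zanello \cite{PZ} exhibited irregular behavior of the face numbers of pure complexes.

A full characterization is widely expected to be out of reach \cite{Zie,BMMNZ}, since it would decide, for example, for which orders projective planes exist. That observation is not a hardness proof. Nevo \cite{Nev} proposed computational complexity as a yardstick for such problems and studied it for polytopes and spheres. We know of no earlier hardness theorem for the three problems considered here.

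\subsection{Order ideals with prescribed sizes}

Our starting point is the work of Braun and Pokutta \cite{BP} on border bases. They describe the degree-compatible order ideals of a zero-dimensional ideal by linear constraints, among them one cardinality constraint for each degree. They then show that these cardinality constraints make optimization hard \cite[Theorem 5.1]{BP}. If $k$ monomials of degree one and $k(k+1)/2$ of degree two are required, then the second number is as large as the first permits. The order ideal is therefore a complete graph on $k$ variables, and a weight function on its edges turns the problem into a search for a $k$-clique.

We take over this mechanism: saturate a cardinality constraint to force a complete graph, and put the hard instance on its edges. The obstacle is that a recognition problem has no weight function and no ambient ideal. The instance has to be stored in the cardinalities themselves, and it has to be recoverable from \emph{every} order ideal with those cardinalities.

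\subsection*{Our contribution}

\begin{description}
\item[Rigidity from a few sizes]
We give conditions on a sequence under which every flag complex, or every pure order ideal, realizing it comes from a family of $k$ sets of equal size (Theorems~\ref{thm:flag} and~\ref{thm:pure}).

\item[NP-hardness]
It is NP-hard to recognize the face numbers of flag complexes, the face numbers of pure complexes, and pure $O$-sequences (Theorem~\ref{thm:np}).

\item[No characterization with quantifiers]
None of these problems lies in the polynomial hierarchy unless the hierarchy collapses (Theorem~\ref{thm:ph}). Under that assumption, neither membership nor non-membership has short certificates in general.

\item[Applications]
The same statements hold for independence polynomials of bipartite graphs, and for Hilbert functions of zero-dimensional ideals with a quadratic Gr\"obner basis (Corollary~\ref{cor:app}).
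\end{description}

In these results the length of the sequence is part of the input. For sequences of fixed length we prove no hardness. We show instead that the flag problem then lies in NP (Proposition~\ref{prop:fixed}).

\subsection*{Outline}

Section~\ref{sec:prelim} fixes notation and lists the results we use from complexity theory. The two rigidity theorems are proved in Section~\ref{sec:system}. In Section~\ref{sec:encode} we use them to store edge weights in a sequence, in two different ways. Section~\ref{sec:complexity} derives the complexity results. Section~\ref{sec:examples} contains explicit examples, and Section~\ref{sec:conclusion} some open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[k]\coloneqq\{1,\dots,k\}$. Throughout,
\[
\kappa\coloneqq\binom k2 \qquad\text{and}\qquad y\coloneqq 1+x .
\]
A polynomial in $x$ is also a polynomial in $y$ of the same degree, and we use both expansions. Unless stated otherwise, coefficients refer to powers of $x$. We repeatedly use that if a polynomial is a sum of polynomials with non-negative coefficients, then its degree bounds the degree of every summand.

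\begin{defn}
The \emph{size polynomial} of an order ideal $\oi$ is $f_\oi\coloneqq\sum_{t\in\oi}x^{\deg t}$. A simplicial complex is identified with the order ideal of the squarefree monomials supported on its faces. The \emph{clique polynomial} $f_G$ of a graph $G$ is the size polynomial of its complex of cliques, including the empty clique.
\end{defn}

In each of the following problems the input is a polynomial $f$, given as the list of all its coefficients in binary.

\begin{problem}{Flag vector}
Decide whether $f$ is the clique polynomial of a graph.
\end{problem}

\begin{problem}{Pure vector}
Decide whether $f$ is the size polynomial of a pure simplicial complex.
\end{problem}

\begin{problem}{Pure O-sequence}
Decide whether $f$ is the size polynomial of a pure order ideal.
\end{problem}

\subsection{Tools from complexity theory}

We need three published results.

\begin{enumerate}
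\item[(C1)] The problem \textsc{3-Partition} is NP-hard even for numbers written in unary \cite{GJ}. Its input consists of a positive integer $B$ and $3n$ integers strictly between $B/4$ and $B/2$ with sum $nB$. It asks whether they can be split into $n$ groups of sum $B$ each. Such groups are necessarily triples.
\item[(C2)] Counting all cliques of a graph, or equivalently all independent sets, is $\sharpP$-complete under polynomial-time Turing reductions \cite{Val,PB}.
\item[(C3)] The polynomial hierarchy $\PH=\bigcup_t\Sigma^p_t$ is contained in $\Pclass^{\sharpP}$ \cite{Tod}.
\end{enumerate}

\section{The set system behind a size polynomial}\label{sec:system}

All order ideals that we construct come from one kind of object.

\begin{defn}
A \emph{system} $\M=(V;M_1,\dots,M_k)$ is a finite set $V$ with $k$ subsets. For $S\subseteq[k]$ let $M_S\coloneqq\bigcap_{i\in S}M_i$, with $M_\emptyset\coloneqq V$.

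The graph $G(\M)$ has as vertex set the disjoint union of $V$ and $[k]$. Both $V$ and $[k]$ are cliques, and $i\in[k]$ is adjacent to $v\in V$ exactly if $v\in M_i$. The complex $\K(\M)$ consists of all subsets of the $M_i$.
\end{defn}

\begin{lem}\label{lem:formula}
For every system $\M$ with $k\ge1$,
\[
f_{G(\M)}=\sum_{S\subseteq[k]}x^{|S|}y^{|M_S|}
\qquad\text{and}\qquad
f_{\K(\M)}=\sum_{\emptyset\ne S\subseteq[k]}(-1)^{|S|-1}y^{|M_S|}.
\]
\end{lem}

\begin{proof}
A clique of $G(\M)$ is the union of a set $S\subseteq[k]$ and an arbitrary subset of $M_S$. The second formula is inclusion--exclusion.
\end{proof}

\begin{example}
Let $V$ have three elements and let $M_1,M_2,M_3$ be its two-element subsets. Then $G(\M)$ is the graph of the octahedron, with clique polynomial $y^3+3xy^2+3x^2y+x^3=(1+2x)^3$. The complex $\K(\M)$ is the boundary of a triangle, with size polynomial $3y^2-3y+1=1+3x+3x^2$.
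\end{example}

\begin{example}[Summands cannot simply be read off]
Take a large clique $V$ and two further vertices. If these are non-adjacent and have $E$ neighbors each in $V$, they contribute $2xy^E$ to the clique polynomial. If they are adjacent and have nested neighborhoods in $V$ of sizes $E$ and $E-1$, they contribute
\[
xy^E+xy^{E-1}+x^2y^{E-1}=2xy^E
\]
as well. Thus a clique polynomial does not in general determine the sizes of the neighborhoods.
\end{example}

\subsection{Flag complexes}

The ambiguity in the last example disappears when the number of edges is as large as the other data allow. This is the saturation step.

\begin{thm}\label{thm:flag}
Let $k\ge2$ and $E+1<d$. Let $R$ be a polynomial with constant coefficient $\kappa$ and $\deg R<E$. If a graph $G$ satisfies
\[
f_G=y^d+kxy^E+x^2R,
\]
then $G$ is isomorphic to $G(\M)$ for a system with $|V|=d$, $|M_i|=E$ for all $i$, and $|M_i\cap M_j|\le\deg R$ for all $i\ne j$.
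\end{thm}

\begin{proof}
The polynomial $f_G$ has degree $d$ and linear coefficient $d+k$. Hence $G$ has a clique $V$ with $d$ vertices and exactly $k$ other vertices, which we name $1,\dots,k$. Let $M_i$ be the set of neighbors of $i$ in $V$. Sorting the cliques of $G$ by their part outside $V$ gives
\begin{equation}\label{eq:cliques}
\sum_{\substack{\emptyset\ne S\subseteq[k]\\ S\text{ a clique}}}x^{|S|}y^{|M_S|}=kxy^E+x^2R .
\end{equation}
The right side has degree at most $E+1$, so $|M_i|\le E$ for all $i$. Let $m\le\kappa$ be the number of edges inside $[k]$. The coefficients of $x^2$ in \eqref{eq:cliques} give
\[
\sum_{i}|M_i|+m=kE+\kappa .
\]
This forces $|M_i|=E$ for all $i$ and $m=\kappa$. Thus $[k]$ is a clique and $G=G(\M)$. Now \eqref{eq:cliques} reads $R=\sum_{|S|\ge2}x^{|S|-2}y^{|M_S|}$, and the bound on $|M_i\cap M_j|$ follows.
\end{proof}

\subsection{Pure order ideals}

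Here the constraint that we saturate sits just below the top degree.

\begin{thm}\label{thm:pure}
Let $k\ge2$, and let $R$ be a non-zero polynomial with $\deg R\le E-2$. If a pure order ideal $\oi$ satisfies
\[
f_\oi=ky^E-R,
\]
then $\oi=\K(\M)$ for a system in which $V$ is the set of variables in $\oi$, $|M_i|=E$ for all $i$, and $|M_i\cap M_j|\le\deg R$ for all $i\ne j$.
\end{thm}

\begin{proof}
The order ideal has $k$ monomials of degree $E$, and by purity all its elements divide one of them. It has $kE$ monomials of degree $E-1$. A monomial of degree $E$ has at most $E$ divisors of degree $E-1$, with equality only if it is squarefree. So all $k$ maximal monomials are squarefree, and $\oi=\K(\M)$ for their supports $M_1,\dots,M_k$.

For a face $\sigma$ let $m(\sigma)\ge1$ be the number of sets $M_i$ that contain it. Then
\begin{equation}\label{eq:excess}
R=ky^E-f_\oi=\sum_{\sigma\in\oi}\bigl(m(\sigma)-1\bigr)x^{|\sigma|}.
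\end{equation}
Since $m(M_i\cap M_j)\ge2$, we get $|M_i\cap M_j|\le\deg R$.
\end{proof}

\section{Storing edge weights in a size polynomial}\label{sec:encode}

We regard $[k]$ as the vertex set of a complete graph whose edge $ij$ is weighted by the size of an intersection. There are two regimes. If each element lies in at most two of the sets $M_i$, then the size polynomial is easy to write down, and the difficulty is to arrange the weights. If each element \emph{avoids} at most two of the sets, then the arrangement can be fixed, and the difficulty is to compute the size polynomial.

\subsection{Small intersections}

The first encoding expresses the following question.

\begin{problem}{Edge loading}
Given $k\ge3$ and non-negative integers $b_1,\dots,b_\kappa$ and $\beta$, decide whether the $b_e$ can be assigned bijectively to the edges of the complete graph on $[k]$ so that the edges at each vertex have total weight at most $\beta$.
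\end{problem}

Given an instance, choose an integer $\lambda\ge1$ that bounds all $b_e$, and put
\begin{equation}\label{eq:param}
A\coloneqq\kappa\lambda^2+k,\qquad a_e\coloneqq A+b_e,\qquad E\coloneqq(k-1)A+\beta,\qquad d\coloneqq kE .
\end{equation}
Define
\begin{align*}
\Phi&\coloneqq y^d+kxy^E+x^2\sum_{e=1}^{\kappa}y^{a_e}+\sum_{s=3}^k\binom ks x^s,\\
\Psi&\coloneqq ky^E-\sum_{e=1}^{\kappa}y^{a_e}+\binom{k-1}2 .
\end{align*}

\begin{prop}\label{prop:sparse}
The following are equivalent.
\begin{enumerate}
\item The instance of \textsc{Edge loading} has a solution.
\item $\Phi$ is the clique polynomial of a graph.
\item $\Psi$ is the size polynomial of a pure simplicial complex.
\item $\Psi$ is the size polynomial of a pure order ideal.
\end{enumerate}
If they hold, the graph in \textup{(2)} can be chosen of the form $G(\M)$.
\end{prop}

\begin{proof}
For a system write $p_{ij}\coloneqq|M_i\cap M_j|$. Call the system \emph{faithful} if all $M_i$ have $E$ elements, no element lies in three of them, and the numbers $p_{ij}$ for $i<j$ are a rearrangement of the $a_e$.

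In a faithful system, $M_i$ contains the disjoint sets $M_i\cap M_j$ for $j\ne i$. Hence $\sum_{j\ne i}(p_{ij}-A)\le E-(k-1)A=\beta$, and (1) holds.

Conversely, let weights $b_{ij}$ solve the instance. Take pairwise disjoint sets of sizes $A+b_{ij}$, one for each edge. Let $M_i$ be the union of those belonging to edges at $i$, filled up to size $E$ with new elements. Let $V$ be a set of size $d=kE$ containing all $M_i$. This system is faithful. By Lemma~\ref{lem:formula} and the identity $\sum_{s\ge3}(-1)^{s-1}\binom ks=\binom{k-1}2$, it has $f_{G(\M)}=\Phi$ and $f_{\K(\M)}=\Psi$. So (1) implies (2) and (3), and (3) clearly implies (4).

It remains to obtain a faithful system from (2) and from (4). Since $A\ge\lambda+2$, we have
\[
\max\{a_e,\,k\}\le A+\lambda\le 2A-2\le E-2 ,
\]
so the hypotheses of Theorems~\ref{thm:flag} and~\ref{thm:pure} hold, with $\deg R\le A+\lambda$. In both cases we will finish with the following observation.
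\begin{enumerate}
\item[($*$)] If $\sum_{i<j}y^{p_{ij}}-\sum_e y^{a_e}$ has degree less than $A$, then the $p_{ij}$ are a rearrangement of the $a_e$.
\end{enumerate}
Indeed, expand in powers of $y$. The $p_{ij}$ that are at least $A$ must be a rearrangement of all the $a_e$, and both lists have $\kappa$ entries.

\emph{Assume} (2). Theorem~\ref{thm:flag} provides a system with $|V|=d$, $|M_i|=E$ and $f_{G(\M)}=\Phi$. By Lemma~\ref{lem:formula},
\begin{equation}\label{eq:flagid}
\sum_{i<j}y^{p_{ij}}+\sum_{|S|\ge3}x^{|S|-2}\bigl(y^{|M_S|}-1\bigr)=\sum_e y^{a_e}.
\end{equation}
Let $\tau\coloneqq\sum_{|S|=3}|M_S|$. The coefficients of $x$ and $x^2$ in \eqref{eq:flagid} give
\[
\sum_{i<j}p_{ij}=\sum_e a_e
\qquad\text{and}\qquad
\sum_{i<j}\binom{p_{ij}}2+\tau=\sum_e\binom{a_e}2 .
\]
The two lists have the same length and the same sum, so
\begin{equation}\label{eq:tau}
2\tau=\sum_e(a_e-A)^2-\sum_{i<j}(p_{ij}-A)^2\le\kappa\lambda^2 .
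\end{equation}
Every $M_S$ with $|S|\ge3$ has at most $\tau$ elements. Hence the middle sum in \eqref{eq:flagid} has degree at most $k-2+\tau<A$, and ($*$) applies. Then \eqref{eq:tau} gives $\tau=0$, so the system is faithful.

\emph{Assume} (4). Theorem~\ref{thm:pure} provides a system with $|M_i|=E$, $p_{ij}\le A+\lambda$ and $f_{\K(\M)}=\Psi$. Let $m(v)\ge1$ be the number of sets that contain $v\in V$. The coefficient of $x$ in \eqref{eq:excess} gives $\sum_v(m(v)-1)=\sum_e a_e$, and double counting gives $\sum_v\binom{m(v)}2=\sum_{i<j}p_{ij}$. Subtracting, we get
\begin{equation}\label{eq:triple}
\sum_{v\in V}\binom{m(v)-1}2=\sum_{i<j}p_{ij}-\sum_e a_e\le\kappa(A+\lambda)-\kappa A=\kappa\lambda .
\end{equation}
So at most $\kappa\lambda$ elements lie in three or more of the sets. By Lemma~\ref{lem:formula},
\[
\sum_{i<j}y^{p_{ij}}-\sum_e y^{a_e}=\sum_{|S|\ge3}(-1)^{|S|-1}y^{|M_S|}-\binom{k-1}2 .
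\]
The right side has degree at most $\kappa\lambda<A$, and ($*$) applies. Then the left side of \eqref{eq:triple} is zero, so the system is faithful.
\end{proof}

\subsection{Large intersections}\label{sec:dense}

The second encoding starts from an arbitrary graph $\Gamma$ on $[k]$, where $k\ge5$. Number the edges of the \emph{complete} graph on $[k]$ by $e=1,\dots,\kappa$, and put
\[
L\coloneqq3\kappa^2+1,\qquad t_e\coloneqq e+Le^2+L^2e^3,\qquad T\coloneqq1+\sum_e t_e,
\qquad
b_e\coloneqq\begin{cases}t_e+T&\text{if $e$ is an edge of $\Gamma$,}\\ t_e&\text{otherwise.}\end{cases}
\]
For $S\subseteq[k]$ let $b(S)$ be the total weight of the edges inside $S$. We use the same notation for other weightings. By the choice of $T$,
\begin{equation}\label{eq:isclique}
S\text{ is a clique of }\Gamma\iff b(S)\ge T\binom{|S|}2 .
\end{equation}
The tags $t_e$ ensure that pairs and triples determine the whole weighting.

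\begin{lem}\label{lem:whitney}
Let $b'$ be a weighting of the complete graph on $[k]$. Suppose that the multisets $\{b'(S):|S|=s\}$ and $\{b(S):|S|=s\}$ agree for $s=2$ and $s=3$. Then $b'$ arises from $b$ by a permutation of $[k]$.
\end{lem}

\begin{proof}
The case $s=2$ gives a permutation $\pi$ of the edges with $b'_e=b_{\pi(e)}$.

For three distinct edges $e_1,e_2,e_3$, the sum of their $b$-weights modulo $T$ is the sum of their tags. Written in base $L$, this sum determines $\sum_i e_i$, $\sum_i e_i^2$ and $\sum_i e_i^3$, and hence the set $\{e_1,e_2,e_3\}$. The case $s=3$ therefore shows that $\pi$ maps triangles to triangles.

The rest is Whitney's argument \cite{Whi}. Two edges meet exactly if they lie in a common triangle, so $\pi$ maps meeting edges to meeting edges. Four or more pairwise meeting edges have a common vertex. As $k-1\ge4$, the edges at a vertex $i$ are mapped onto the edges at some vertex $\rho(i)$. The map $\rho$ is injective, and $\pi(ij)=\rho(i)\rho(j)$.
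\end{proof}

In this subsection let
\[
\lambda\coloneqq\max_e b_e,\qquad D\coloneqq\kappa\lambda+k+1,\qquad d\coloneqq kD .
\]
All three numbers are bounded by a polynomial in $k$.

\begin{defn}
A \emph{profile} is an array $c=(c_{s,w})$ of integers between $0$ and $2^k$, indexed by $0\le s\le k$ and $0\le w\le\kappa\lambda$. The profile of $\Gamma$ is
\[
c^\Gamma_{s,w}\coloneqq\bigl|\{S\subseteq[k]:|S|=s,\ b(S)=w\}\bigr| .
\]
A \emph{candidate} is a profile that agrees with $c^\Gamma$ for $s\le3$. For a profile $c$ put
\[
C_s\coloneqq\sum_w c_{s,w}\,y^{d-sD+w},\qquad
\Phi_c\coloneqq\sum_{s=0}^k x^sC_s,\qquad
\Psi_c\coloneqq\sum_{s=1}^k(-1)^{s-1}C_s .
\]
\end{defn}

Since $w+s\le D-1$, both $C_s$ and $x^sC_s$ involve only powers $y^j$ with
\begin{equation}\label{eq:window}
d-sD\le j<d-(s-1)D .
\end{equation}
These ranges are disjoint for different $s$. Hence each of $\Phi_c$ and $\Psi_c$ determines $c_{s,w}$ for all $s\ge1$.

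\begin{prop}\label{prop:dense}
For a candidate $c$ the following are equivalent.
\begin{enumerate}
\item $c=c^\Gamma$.
\item $\Phi_c$ is the clique polynomial of a graph.
\item $\Psi_c$ has linear coefficient $d$ and is the size polynomial of a pure simplicial complex.
\item $\Psi_c$ has linear coefficient $d$ and is the size polynomial of a pure order ideal.
\end{enumerate}
If they hold, the graph in \textup{(2)} can be chosen of the form $G(\M)$.
\end{prop}

\begin{proof}
\emph{Assume} (1). Since $(k-1)\lambda\le D$ and $d=kD$, a set $V$ of size $d$ has subsets $N_1,\dots,N_k$ of size $D$ such that $|N_i\cap N_j|=b_{ij}$ and no element lies in three of them. Put $M_i\coloneqq V\setminus N_i$. Then $|M_S|=d-|S|D+b(S)$, so Lemma~\ref{lem:formula} gives $f_{G(\M)}=\Phi_c$ and $f_{\K(\M)}=\Psi_c$. Every element of $V$ lies in some $M_i$, so $\K(\M)$ has $d$ vertices. This proves (2) and (3), and (3) implies (4).

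\emph{Assume} (2) \emph{or} (4). Put $E\coloneqq d-D$. As $c$ is a candidate,
\[
C_0=y^d,\qquad C_1=ky^E,\qquad C_2=\sum_e y^{d-2D+b_e}.
\]
By \eqref{eq:window}, the terms with $s\ge3$ have degree less than $d-2D$. Thus Theorem~\ref{thm:flag} or Theorem~\ref{thm:pure} applies, with $\deg R=d-2D+\lambda\le E-2$. We obtain a system with $|M_i|=E$ and $|M_i\cap M_j|\le d-2D+\lambda$ that realizes $\Phi_c$ or $\Psi_c$, respectively. In both cases $|V|=d$; in case (4) this is the condition on the linear coefficient.

The complements $N_i\coloneqq V\setminus M_i$ have size $D$, and
\[
b'_{ij}\coloneqq|N_i\cap N_j|=|M_i\cap M_j|-d+2D\le\lambda .
\]
Put $w(S)\coloneqq|S|D-|\bigcup_{i\in S}N_i|$, so that $|M_S|=d-|S|D+w(S)$. The first two Bonferroni inequalities give $0\le w(S)\le b'(S)\le\kappa\lambda$. Hence
\[
c'_{s,w}\coloneqq\bigl|\{S:|S|=s,\ w(S)=w\}\bigr|
\]
is a profile. By Lemma~\ref{lem:formula} we have $\Phi_{c'}=\Phi_c$ or $\Psi_{c'}=\Psi_c$, and so $c'=c$.

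In particular, the multisets of the values $w(S)$ and $b(S)$ agree for $|S|=2$ and for $|S|=3$. For pairs, $w(S)=b'(S)$, so $b'$ is a rearrangement of $b$. For a triple, $w(S)=b'(S)-|\bigcap_{i\in S}N_i|$. Every edge lies in $k-2$ triples, and therefore
\[
\sum_{|S|=3}w(S)=\sum_{|S|=3}b(S)=(k-2)\sum_e b_e=\sum_{|S|=3}b'(S).
\]
So no element lies in three of the $N_i$, and $w(S)=b'(S)$ for \emph{all} $S$. By Lemma~\ref{lem:whitney}, $b'$ differs from $b$ by a permutation of the vertices. We conclude that $c=c'=c^\Gamma$.
\end{proof}

\section{Complexity of recognizing size polynomials}\label{sec:complexity}

We first record what can be done when a parameter is bounded. This shows which parameters have to grow in the hardness results that follow.

\subsection{Bounded parameters}

Suppose that the linear coefficient of $f$ exceeds its degree $d$ by a fixed number $k$. Then \textsc{Flag vector} can be solved in polynomial time. A realizing graph consists of a clique of size $d$ and $k$ further vertices. Up to isomorphism it is determined by the graph on those $k$ vertices, together with the number of clique vertices that have each of the $2^k$ possible neighborhoods among them. All possibilities can be tried. The same enumeration solves \textsc{Pure vector} for a fixed number of facets.

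For fixed degree, flag vectors at least have short certificates. The proof combines Zykov's cloning of vertices \cite{Zyk} with the pigeonhole argument of Eisenbrand and Shmonin \cite{ES}.

\begin{prop}\label{prop:fixed}
For polynomials of fixed degree $d$, \textsc{Flag vector} lies in $\NP$.
\end{prop}

\begin{proof}
Let $H$ be a graph with positive integer vertex weights $w_v$. Replacing each vertex $v$ by $w_v$ pairwise non-adjacent copies gives a graph with clique polynomial $\sum_C x^{|C|}\prod_{v\in C}w_v$, where $C$ runs over the cliques of $H$. Given a clique polynomial $f$ of degree $d$ with largest coefficient $F$, choose such a representation of $f$ in which $H$ has as few vertices as possible.

Let $I$ be an independent set of $H$. Then $f=g+\sum_{v\in I}w_vg_v$, where $g$ and the $g_v$ do not depend on the weights in $I$. Each $g_v$ has constant coefficient $0$, linear coefficient $1$, degree at most $d$, and coefficients between $0$ and $F$.

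If $2^{|I|}>(|I|F+1)^d$, then two different subsets of $I$ have the same sum of the $g_v$. Removing their common part leaves disjoint sets $J$ and $J'$ with this property. They have the same size, by the linear coefficients, so both are non-empty. Subtract $\min_{v\in J}w_v$ from all weights in $J$ and add it to all weights in $J'$. This preserves $f$ and makes a vertex superfluous, a contradiction.

Hence the independence number of $H$ is $\alpha=O(\log(F+1))$. As $H$ has no clique of size $d+1$, the Erd\H{o}s--Szekeres bound on Ramsey numbers shows that $H$ has at most $\binom{\alpha+d}d$ vertices. So $(H,w)$ has polynomial size. It can be checked in polynomial time by listing all vertex sets of size at most $d+1$.
\end{proof}

\subsection{NP-hardness}

\begin{lem}\label{lem:loading}
\textsc{Edge loading} is $\NP$-hard for numbers written in unary.
\end{lem}

\begin{proof}
Take an instance of \textsc{3-Partition}, and call its numbers \emph{items}. If $n$ is odd, add one item of size $B$ and increase $n$ by one. The new item must form a group by itself, so the answer does not change. Now $n\ge2$ is even, there are at most $3n$ items with sum $nB$, and every group of sum $B$ has at most three items.

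Put $k\coloneqq n+3$ and $\beta\coloneqq(n+4)B$. As weights take $n/2$ copies of $(n+3)B$, three copies of $2B$, the items, and as many zeros as are needed. There is room for them, since $n/2+3+3n\le\binom n2+3+3n=\kappa$.

Suppose the items can be split into $n$ groups of sum $B$. Put the weights $(n+3)B$ on a perfect matching of $[n]$, and the weights $2B$ on the triangle formed by the other three vertices. Put the items of the $i$-th group on edges from $i$ to that triangle. Each vertex of $[n]$ then carries weight exactly $\beta$, and each other vertex carries at most $4B+nB=\beta$.

Conversely, consider any solution. Since $2(n+3)B>\beta$, the edges of weight $(n+3)B$ form a matching. It covers $n$ vertices, and each of them can carry additional weight at most $B$. The three edges of weight $2B$ avoid these vertices, so they occupy all edges among the remaining three. Therefore every edge that carries an item has a covered endpoint. Assign each item to one such endpoint. This gives $n$ groups of sum at most $B$. The total is $nB$, so every group has sum exactly $B$.
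\end{proof}

\begin{thm}\label{thm:np}
\textsc{Flag vector}, \textsc{Pure vector} and \textsc{Pure O-sequence} are $\NP$-hard under polynomial-time many-one reductions.
\end{thm}

\begin{proof}
For an instance of \textsc{Edge loading} in unary, the numbers in \eqref{eq:param} are polynomially bounded. So $\Phi$ and $\Psi$ have polynomial degree, and their coefficients can be computed in polynomial time. Apply Proposition~\ref{prop:sparse} and Lemma~\ref{lem:loading}.
\end{proof}

\subsection{Beyond the polynomial hierarchy}

NP-hardness still leaves room for a characterization that asserts the existence of some auxiliary numbers. We now exclude this as well. The final step is a standard use of Toda's theorem; Chan and Pak \cite{CP} apply it in a similar way to equalities between counting functions.

\begin{thm}\label{thm:ph}
If one of \textsc{Flag vector}, \textsc{Pure vector} and \textsc{Pure O-sequence} lies in $\Sigma^p_t$ for some $t\ge1$, then
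\[
\PH=\Pclass^{\sharpP}=\NP^{\sharpP}=\Sigma^p_t .
\]
\end{thm}

\begin{proof}
We first show that the following statement can be decided in $\Sigma^p_t$: a given graph $\Gamma$ has exactly $N$ cliques. We may assume that $\Gamma$ has $k\ge5$ vertices.

Compute the data of Section~\ref{sec:dense}, including the entries $c^\Gamma_{s,w}$ for $s\le3$. This takes polynomial time. Guess the other entries of a candidate $c$, which have polynomially many bits in total. Verify the relevant one of the conditions (2), (3), (4) of Proposition~\ref{prop:dense}; by assumption this is a $\Sigma^p_t$ predicate. Finally check that
\[
N=\sum_{s=0}^k\ \sum_{w\ge T\binom s2}c_{s,w}.
\]
By Proposition~\ref{prop:dense}, exactly one candidate passes the verification, namely $c^\Gamma$. By \eqref{eq:isclique}, the sum is then the number of cliques of $\Gamma$.

By (C2), every language in $\NP^{\sharpP}$ is accepted by a nondeterministic polynomial-time machine with an oracle for counting cliques. To simulate it, guess a computation together with all oracle answers, and verify each answer as above. The class $\Sigma^p_t$ is closed under polynomially bounded existential quantification and under conjunctions of polynomially many instances. Hence $\NP^{\sharpP}\subseteq\Sigma^p_t$. By (C3) we also have $\Sigma^p_t\subseteq\PH\subseteq\Pclass^{\sharpP}\subseteq\NP^{\sharpP}$.
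\end{proof}

In concrete terms, suppose that one of the three sets of polynomials had a description
\[
\exists u_1\ \forall u_2\ \cdots\ u_t\colon\quad P(f,u_1,\dots,u_t)
\]
with a fixed number of quantifiers, integer vectors $u_i$ of polynomial bit length, and a predicate $P$ computable in polynomial time. Then the polynomial hierarchy would collapse. The theorems of Macaulay, Kruskal--Katona and Frankl--F\"uredi--Kalai are all of this form, with no quantifiers at all.

\begin{rem}
The class $\NP^{\sharpP}$ is the natural limit for our instances. In the flag case their linear coefficient is at most twice the degree, and in the pure case their leading coefficient is at most the degree. Restricted to such inputs, the three problems lie in $\NP^{\sharpP}$: guess the graph or the maximal monomials, and let the oracle count.
\end{rem}

\begin{corollary}\label{cor:app}
The conclusions of Theorems~\ref{thm:np} and~\ref{thm:ph} also hold for recognizing
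\begin{enumerate}
\item the independence polynomials of the graphs in any fixed class that contains all bipartite graphs;
\item the Hilbert series of the quotients of polynomial rings, over any fixed field, by zero-dimensional homogeneous ideals that have a Gr\"obner basis of quadrics.
\end{enumerate}
\end{corollary}

\begin{proof}
The independence polynomial of a graph is the clique polynomial of its complement, and the complement of $G(\M)$ is bipartite. So each polynomial $\Phi$ or $\Phi_c$ in our reductions is the independence polynomial either of a bipartite graph or of no graph at all. This proves (1).

In (2) the leading term ideal is generated by quadratic monomials. It contains a power of each variable, and hence the square of each variable. The monomials outside it therefore form a flag complex, whose size polynomial is the Hilbert series. Conversely, every flag complex arises in this way from a monomial ideal. So (2) is the problem \textsc{Flag vector}.
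\end{proof}

\section{Explicit examples}\label{sec:examples}

Proposition~\ref{prop:sparse} yields examples that can be checked by hand. Let $k=4$ and $\lambda=\beta=3$, so that $A=58$, $E=177$ and $d=708$. With $Q\coloneqq\sum_e y^{a_e}$, the two polynomials are
\[
\Phi=y^{708}+4xy^{177}+x^2Q+4x^3+x^4
\qquad\text{and}\qquad
\Psi=4y^{177}-Q+3 .
\]
Table~\ref{tab:ex} lists four choices of weights with the same sum. In each row $\Phi$ asks for a graph on $712$ vertices, and $\Psi$ asks for a complex with $354$ vertices and four facets.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
weights & $Q$ & $\Phi$ and $\Psi$ realizable & reason\\
\hline\hline
$3,3,0,0,0,0$ & $2y^{61}+4y^{58}$ & yes & the $3$'s form a matching\\
\hline
$2,2,1,1,0,0$ & $2y^{60}+2y^{59}+2y^{58}$ & yes & equal weights form matchings\\
\hline
$2,2,2,0,0,0$ & $3y^{60}+3y^{58}$ & no & two of the $2$'s must meet\\
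\hline
$3,1,1,1,0,0$ & $y^{61}+3y^{59}+2y^{58}$ & no & some $1$ must meet the $3$\\
\hline
\end{tabular}
\medskip
\caption{Four instances of \textsc{Edge loading} and the polynomials they produce.}
\label{tab:ex}
\end{table}

\section{Concluding remarks}\label{sec:conclusion}

For arbitrary complexes and order ideals, a single extremal family realizes every admissible sequence. We have seen that flag complexes and pure order ideals behave in the opposite way. A few saturated sizes force a complete graph, and the other sizes can then encode a packing problem or the clique counts of an arbitrary graph. Consequently no efficiently checkable characterization exists unless $\Pclass=\NP$, and none with boundedly many quantifiers exists unless the polynomial hierarchy collapses.

Several restricted cases remain open. We do not know whether \textsc{Flag vector} is NP-hard in some fixed degree; by Proposition~\ref{prop:fixed} it would then be NP-complete. We do not know whether \textsc{Pure O-sequence} is hard for a fixed number of variables. Finally, Theorem~\ref{thm:pure} depends on the order ideal consisting of monomials, so it says nothing about the Hilbert functions of general level or Gorenstein algebras.

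\end{document}
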